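\documentclass[10pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{corollary*}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\sse}{\subseteq}
\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\EN}{EN}
\DeclareMathOperator{\Pru}{Pru}

\title{A short proof of the stability theorem for prunings\\ of persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bjerkevik's stability theorem says that if a persistence module $M$ has pointwise dimension at most $r$, then its $\epsilon$-pruning is a $2r\epsilon$-refinement of every pointwise finite dimensional module that is $\epsilon$-interleaved with $M$.
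We give a short proof of this theorem and of its one-sided version, with the same constant and in the same generality.
The longest step of the original proof, a transfinite exchange of direct summands, is replaced by one application of unique decomposition to a \emph{morphism} of modules.
The iterative construction of the pruning is replaced by the pigeonhole principle.
As a by-product, $r$ can be replaced by a number that is read off from the rank invariant.
\end{abstract}

\tableofcontents

\section{Introduction}

In one-parameter persistence, the algebraic stability theorem \cite{chazal} turns an interleaving between two modules into a matching between their indecomposable summands.
With two or more parameters there is no such matching, since every finitely presented module is arbitrarily close to an indecomposable one \cite{bauer-scoccola}.
Bjerkevik \cite{bjerkevik} found a statement that does survive.
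Instead of matching summands, he lets each summand shrink slightly, so that it may fall apart, and calls the result a \emph{refinement}.
He then defines a module $\Pru_\epsilon(M)$, the \emph{$\epsilon$-pruning} of $M$, which refines all the modules near $M$ at once.

\begin{corollary*}
Let $M$ and $N$ be $\epsilon$-interleaved pointwise finite dimensional modules, and let $r\geq 1$ be an integer with $\dim M_p\leq r$ for all $p$.
Then $M$ and $N$ both have $\Pru_\epsilon(M)$ as a $2r\epsilon$-refinement.
\end{corollary*}

The theorem behind this corollary \cite[Theorem 5.4]{bjerkevik} has two parts.
Part (i) assumes only one of the two interleaving identities, and exhibits the pruning as a direct summand of a refinement $\tilde N$ of $N$.
Part (ii) assumes both, and removes the complementary summand.
We reprove both parts as Theorem~\ref{thm_main}, simplifying the argument in two places.

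The main simplification is in part (ii).
The difficulty is that the unwanted summand of $\tilde N$ need not respect the decomposition of $N$.
In \cite{bjerkevik}, it is moved into position one indecomposable at a time, by applying Zorn's lemma to a poset of partial decompositions, each of which carries two direct sum decompositions and a containment condition.
We observe that the containment condition only says that the summand is killed by a certain morphism.
A morphism of modules over a poset $\Pb$ is itself a module over $\Pb\times\{0,1\}$, and unique decomposition over this larger poset gives what is needed directly.
No exchange argument remains.

The second simplification concerns the size of the pruning.
In \cite{bjerkevik}, the two submodules that define it are described as limits of iterations, the iterations are shown to stop after $r$ steps, and the terms are estimated by induction.
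We get the same estimates from the observation that a chain of $r+2$ subspaces of an $r$-dimensional space has a repetition.

The only result we import is the decomposition theorem for pointwise finite dimensional modules (Theorem~\ref{thm_krs}).
It is needed already to define barcodes and refinements, and the original proof uses it too.
Section~\ref{sec_background} contains the definitions, and Section~\ref{sec_stability} the proof and an improvement of the constant that comes out of it.

\subsection{Other work on prunings and decompositions}

The theorem and the notions of erosion neighborhood, refinement and pruning are due to Bjerkevik \cite{bjerkevik}, and we know of no proof other than his.
We keep his module $\tilde N$ and his splitting argument for part (i) \cite[Lemmas 5.7 and 5.8]{bjerkevik}.
The estimates in Lemma~\ref{lem_pair} are those of \cite[Lemma 5.3]{bjerkevik}, and the computation \eqref{eq_kill} also appears in his proof.
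What is new is the proof of those estimates and the passage from part (i) to part (ii).

The tools are classical.
Looking for a repetition among images or kernels of powers is the idea of Fitting's lemma.
Treating a morphism as a module over a product poset is standard, and is used in persistence for instance in the study of commutative ladders \cite{escolar-hiraoka}.
Comparing barcodes through a subquotient goes back to Bauer and Lesnick \cite{bauer-lesnick}.
Among later works, Nehme \cite{nehme} computes the prunings of upset decomposable modules and studies the pruning distance, and the survey \cite{survey} places prunings among other approaches to multiparameter stability.

\section{Background}
\label{sec_background}

\subsection{Modules and unique decomposition}

Fix a field.
A \emph{module} over a poset is a functor $M$ from the poset to vector spaces, with spaces $M_p$ and structure maps $M_{p\to q}$ for $p\leq q$.
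It is \emph{pointwise finite dimensional (pfd)} if every $M_p$ has finite dimension.
An \emph{element} of $M$ is an element of some $M_p$.

\begin{theorem}[{\cite[Theorem 1.1]{botnan-cb}, \cite[Theorem 1]{azumaya}}]
\label{thm_krs}
Over any poset, every pfd module is a direct sum of nonzero indecomposable modules.
For any two such decompositions, there is a bijection between the summands under which corresponding summands are isomorphic.
\end{theorem}

The multiset of isomorphism classes of these summands is the \emph{barcode} $B(M)$.
We will use the theorem in the following form.

\begin{lemma}
\label{lem_krs}
Let $\bigoplus_j U_j=V\oplus W$ be a pfd module over any poset.
Then there are decompositions $U_j=V_j\oplus W_j$ with $\bigoplus_j V_j\cong V$ and $\bigoplus_j W_j\cong W$.
\end{lemma}

\begin{proof}
Decompose $V$, $W$ and every $U_j$ into indecomposables, and match the two resulting decompositions by Theorem~\ref{thm_krs}.
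Let $V_j$ be the sum of the summands of $U_j$ that are matched into $V$, and $W_j$ the sum of the others.
\end{proof}

\subsection{Interleavings, refinements and prunings}

As in \cite{bjerkevik}, let $\Pb$ be a poset on which $\R$ acts by order-preserving maps $p\mapsto p+\delta$, with $p\leq p+\delta$ for $\delta\geq 0$.
The main example is $\R^d$ with translation by $(\delta,\dots,\delta)$.
Modules are over $\Pb$ unless we say otherwise.
The \emph{shift} $Y(\delta)$ of a module $Y$ is given by $Y(\delta)_p=Y_{p+\delta}$.

To keep shifts out of the formulas, we call a morphism $X\to Y(\delta)$ a \emph{map $X\to Y$ of degree $\delta$}.
Degrees add under composition.
Images and preimages of submodules under such maps are regarded as submodules of $Y$ and of $X$, respectively.

Fix $\epsilon\geq 0$.
For every module $X$, we write $s\colon X\to X$ for the map of degree $2\epsilon$ with components $X_{p\to p+2\epsilon}$.
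By naturality, $s$ commutes with all maps of all degrees.
An \emph{$\epsilon$-interleaving} is a pair of maps $\phi\colon M\to N$ and $\psi\colon N\to M$ of degree $\epsilon$ with $\psi\phi=s$ and $\phi\psi=s$.

\begin{definition}
\label{def_refinement}
Let $\delta\geq 0$.
The \textbf{erosion neighborhood} $\EN_\delta(X)$ consists of the modules isomorphic to some $A/B$, where $B\sse A\sse X$ are submodules with $\img X_{p-\delta\to p}\sse A_p$ and $B_p\sse\ker X_{p\to p+\delta}$ for all $p$.
If $N=\bigoplus_j N_j$ is a pfd module with each $N_j$ indecomposable, a \textbf{$\delta$-refinement} of $N$ is a module isomorphic to $\bigoplus_j Q_j$ for some $Q_j\in\EN_\delta(N_j)$.
\end{definition}

For $\delta=2r\epsilon$ with $r\geq 0$ an integer, the two conditions on $A$ and $B$ read
\[
s^rX\sse A\qquad\text{and}\qquad s^rB=0.
\]

\begin{definition}
\label{def_pruning}
Let $H$ be the set of maps $M\to M$ of degree $2\epsilon$.
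The \textbf{$\epsilon$-pruning pair} $(I,K)$ of $M$ consists of the largest submodule $I\sse M$ satisfying
\begin{equation}
\label{eq_I}
fI\sse sI\quad\text{for all } f\in H,
\end{equation}
and the smallest submodule $K\sse I$ satisfying
\begin{equation}
\label{eq_K}
I\cap s^{-1}(fK)\sse K\quad\text{for all } f\in H.
\end{equation}
The \textbf{$\epsilon$-pruning} of $M$ is $\Pru_\epsilon(M)=(I/K)(-\epsilon)$.
\end{definition}

Both submodules exist.
Condition \eqref{eq_I} holds for the zero submodule and is preserved by sums, while \eqref{eq_K} holds for $I$ and is preserved by intersections.

\section{Stability}
\label{sec_stability}

\subsection{The stability theorem}

We first describe the plan.
Part (i) produces a refinement $\tilde N=\bigoplus_j\tilde N_j$ of $N$ and a splitting $\tilde N=P\oplus C$ with $P\cong\Pru_\epsilon(M)$.
Lemma~\ref{lem_krs} distributes $P$ and $C$ over the $\tilde N_j$, and we would like to discard the pieces of $C$.
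We are allowed to do so if their representatives in $N$ are killed by $s^r$.
This is a property of how the pieces sit inside $\tilde N$, whereas Lemma~\ref{lem_krs} only preserves their isomorphism type.
We therefore apply the lemma to the map $\tilde N\to N$ induced by $s^r$, which makes the property part of the isomorphism type.

\begin{lemma}
\label{lem_pair}
Let $(I,K)$ be the $\epsilon$-pruning pair of $M$, and let $r$ be an integer with $\dim M_p\leq r$ for all $p$.
Then
\begin{itemize}
\item[(a)] $fK\sse sK$ for all $f\in H$, and the map $I/K\to sI/sK$ induced by $s$ is bijective,
\item[(b)] $s^rM\sse sI$,
\item[(c)] $s^rK=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a)
If $x\in K$, then $fx=sy$ for some $y\in I$ by \eqref{eq_I}, and $y\in K$ by \eqref{eq_K}.
The induced map is clearly surjective, and it is injective by \eqref{eq_K} with $f=s$.

(b)
Fix $q\in\Pb$ and put $p=q-2\epsilon$.
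The subspaces $(s^iM)_q$ of $M_q$ decrease with $i$, so $(s^iM)_q=(s^{i+1}M)_q$ for some $0\leq i\leq r$.
Let $U\sse M$ be the submodule generated by $(s^iM)_p$.
Every $f\in H$ sends these generators into
\[
(s^iM)_q=(s^{i+1}M)_q=(sU)_q,
\]
so $fU\sse sU$.
Thus $U\sse I$ by maximality, and $(s^rM)_q\sse(s^iM)_q=(sU)_q\sse(sI)_q$.

(c)
Fix $p\in\Pb$.
The subspaces $(\ker s^i)_p$ of $M_p$ increase with $i$, so $(\ker s^i)_p=(\ker s^{i+1})_p$ for some $0\leq i\leq r$.
Define a submodule $L\sse I$ by
\[
L_q=\{x\in I_q\mid s^iM_{q\to p}(x)=0\}\ \text{ if } q\leq p,\qquad L_q=I_q\ \text{ otherwise.}
\]
We check that $L$ satisfies \eqref{eq_K}, which is only a condition at points $q\leq p$.
Suppose $sy=fx$ with $x\in L_q$ and $y\in I_q$, and let $x'$ and $y'$ be their images in $M_p$.
Then $s^{i+1}y'=fs^ix'=0$, so $s^iy'=0$, that is, $y\in L_q$.
Thus $K\sse L$ by minimality, and $K_p\sse(\ker s^i)_p\sse(\ker s^r)_p$.
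\end{proof}

Taking $r=\sup_p\dim M_p$ in the next theorem gives \cite[Theorem 5.4]{bjerkevik}.

\begin{theorem}
\label{thm_main}
Let $M$ and $N$ be pfd modules, and let $r$ be an integer with $\dim M_p\leq r$ for all $p$.
Let $\phi\colon M\to N$ and $\psi\colon N\to M$ be maps of degree $\epsilon$ with $\psi\phi=s$.
\begin{itemize}
\item[(i)] Some $2r\epsilon$-refinement $\tilde N$ of $N$ has $\Pru_\epsilon(M)$ as a direct summand, so $B(\Pru_\epsilon(M))\sse B(\tilde N)$.
\item[(ii)] If also $\phi\psi=s$ and $r\geq 1$, then $\Pru_\epsilon(M)$ is itself a $2r\epsilon$-refinement of $N$.
\end{itemize}
\end{theorem}

\begin{remark}
The condition $r\geq 1$ is automatic unless $M=0$.
It is tacit in \cite{bjerkevik} and cannot be dropped: for $\epsilon>0$, the zero module is $\epsilon$-interleaved with the interval module on $[0,\epsilon)\sse\R$, but is not a $0$-refinement of it.
\end{remark}

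The corollary in the introduction follows by applying (ii) to $N$ and to $M$, which is $\epsilon$-interleaved with itself through its structure maps.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
(i)
Write $N=\bigoplus_j N_j$ with each $N_j$ indecomposable, and let $e_j\colon N\to N$ be the projection onto $N_j$.
Put
\[
A_j=N_j\cap\psi^{-1}(sI),\qquad B_j=e_j\phi K.
\]
Since $\psi e_j\phi\in H$, condition \eqref{eq_I} and Lemma~\ref{lem_pair}~(a) give
\begin{equation}
\label{eq_incl}
B_j\sse e_j\phi I\sse A_j\qquad\text{and}\qquad \psi B_j\sse sK.
\end{equation}
By Lemma~\ref{lem_pair}~(b), $\psi s^rN_j\sse s^rM\sse sI$, so $s^rN_j\sse A_j$.
By Lemma~\ref{lem_pair}~(c), $s^rB_j=e_j\phi s^rK=0$.
Hence $\tilde N_j\coloneqq A_j/B_j$ lies in $\EN_{2r\epsilon}(N_j)$, and $\tilde N\coloneqq\bigoplus_j\tilde N_j$ is a $2r\epsilon$-refinement of $N$.

By \eqref{eq_incl} and the definitions of $A_j$ and $B_j$, the maps $\phi$ and $\psi$ induce maps of degree $\epsilon$
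\[
I/K\xrightarrow{\ \bar\phi\ }\tilde N\xrightarrow{\ \bar\psi\ }sI/sK.
\]
Their composite is induced by $s$, so it is bijective by Lemma~\ref{lem_pair}~(a).
Therefore $\tilde N=P\oplus C$, where $C=\ker\bar\psi$ and $P=\img\bar\phi\cong(I/K)(-\epsilon)=\Pru_\epsilon(M)$.

(ii)
Since $s^rB_j=0$, the map $s^r$ induces maps $u_j\colon\tilde N_j\to N_j$ of degree $2r\epsilon$.
Their sum $u\colon\tilde N\to N$ vanishes on $C$.
Indeed, if $x\in\bigoplus_jA_j$ represents an element of $C$, then $\psi x\in sK$, so
\begin{equation}
\label{eq_kill}
s^rx=s^{r-1}\phi\psi x\in\phi s^rK=0.
\end{equation}
View a map $X\to Y$ of degree $2r\epsilon$ as a module over the product poset $\Pb\times\{0<1\}$, with $X_p$ at $(p,0)$ and $Y_{p+2r\epsilon}$ at $(p,1)$.
Then $u$ is a pfd module with two decompositions,
\[
\bigoplus_j\,\bigl(\tilde N_j\xrightarrow{\ u_j\ }N_j\bigr)\;=\;\bigl(P\xrightarrow{\ u|_P\ }N\bigr)\oplus\bigl(C\longrightarrow 0\bigr).
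\]
Lemma~\ref{lem_krs} splits each $u_j$ as $(P_j\to Y_j)\oplus(C_j\to Z_j)$, where $\bigoplus_jP_j\cong P$ and $\bigoplus_jZ_j=0$.
In particular, $u_jC_j=0$.
Writing $C_j=B_j'/B_j$ with $B_j\sse B_j'\sse A_j$, this says that $s^rB_j'=0$.
Hence $P_j\cong A_j/B_j'$ lies in $\EN_{2r\epsilon}(N_j)$, and $\Pru_\epsilon(M)\cong\bigoplus_jP_j$ is a $2r\epsilon$-refinement of $N$.
\end{proof}

\subsection{Smaller constants}

This subsection is not needed for the theorem.
The bound on $\dim M_p$ was used only to find the two repetitions in the proof of Lemma~\ref{lem_pair}.
The same proof therefore gives the following.

\begin{corollary}
\label{cor_rank}
Theorem~\ref{thm_main} remains true if the bound $\dim M_p\leq r$ is replaced by this condition: for every $p\in\Pb$, there are $i,i'\in\{0,\dots,r\}$ with
\[
(s^iM)_p=(s^{i+1}M)_p\qquad\text{and}\qquad(\ker s^{i'})_p=(\ker s^{i'+1})_p\ \text{ in } M_p.
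\]
\end{corollary}

Bjerkevik notes that his constant improves when his iterations stop early \cite[Section 5]{bjerkevik}.
Those iterations involve all of $H$, whereas the condition above involves only ranks of structure maps of $M$.
It yields a constant independent of the pointwise dimension when $M$ is finitely presented and $\epsilon$ is small.

\begin{corollary}
Let $M$ be a module over $\R^d$, $d\geq 1$, with a finite presentation whose generators and relations lie at the points of a finite set $G$.
Choose $\gamma>0$ such that for each $k$, distinct $k$-th coordinates of points of $G$ differ by at least $\gamma$.
If $2(d+1)\epsilon\leq\gamma$, then $\Pru_\epsilon(M)$ is a $2d\epsilon$-refinement of every pfd module that is $\epsilon$-interleaved with $M$.
\end{corollary}

\begin{proof}
For $a\leq b$, the map $M_{a\to b}$ is an isomorphism unless $g_k\in(a_k,b_k]$ for some $g\in G$ and some $k$, since otherwise the same generators and relations lie below $a$ and below $b$.
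For $x\in\R^d$, consider the $d+1$ maps
\[
M_x\to M_{x+2\epsilon}\to\dots\to M_{x+2(d+1)\epsilon}.
\]
For each $k$, the interval $(x_k,x_k+2(d+1)\epsilon]$ contains at most one value $g_k$.
So at most $d$ of the maps fail to be isomorphisms, and at least one is an isomorphism.
Taking $x=p-2(d+1)\epsilon$ and $x=p$ gives the two equalities of Corollary~\ref{cor_rank} with $r=d$.
\end{proof}

\section{Conclusion}

The stability of prunings rests on three facts: a long chain of subspaces has a repetition, a factorization of a bijection gives a direct summand, and morphisms of pfd modules decompose uniquely.
The pointwise dimension enters only through the first of these.
The argument does not settle Bjerkevik's conjecture \cite[Conjecture 6.1]{bjerkevik} that common refinements exist with a constant linear in the largest pointwise dimension of an indecomposable summand of $M$.

\end{document}
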